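\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title{Low-energy transmission of scalar waves through a stationary wormhole of arbitrary shape and mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
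\maketitle

\begin{abstract}
We determine the low-energy transmission amplitude and absorption cross section of a stationary traversable wormhole for massless and massive scalar fields. The wormhole has two asymptotically flat ends and no ergoregion. It may rotate, need not have any spatial symmetry, and may have arbitrary topology and masses. We show that the cross section factorizes into the square of a static conductance and one Coulomb factor for each mouth. We compute its correction of order $\omega^2\ln\omega$ and prove that the remaining relative error is $O(\omega^2)$, uniformly down to the mass threshold when the mouths are attractive. The result shows that two low-energy signatures proposed for distinguishing wormholes from black holes do not survive when the mouths have mass. It also supplies one that does.
\end{abstract}

\section{Introduction}

Waves of long wavelength resolve very little of the object that scatters them. This is why their absorption obeys simple and general laws. For a minimally coupled massless scalar field, the zero-frequency absorption cross section of a black hole is the area of its horizon \cite{das,higuchi}. For the Schwarzschild black hole, Ref.~\cite{unruh} gives a formula that also covers massive fields. It is natural to ask for the corresponding law for a traversable wormhole \cite{morris}.

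Ref.~\cite{ALM} answers this question for ultrastatic, spherically symmetric wormholes with massless mouths, namely
\be
ds^2=-dt^2+dx^2+\fr(x)^2d\Omega^2,\qquad
\fr(x)=|x|+c_\pm+\frac{f_\pm(x^{-1})}{|x|^{\epsilon}}\quad{\rm for}\quad x\to\pm\infty,
\label{ultra}
\ee
where $\epsilon>0$ and $f_\pm$ are analytic at $0$. Using the transfer-matrix method of Ref.~\cite{LM}, it finds the s-wave cross section
\be
\sigma=\frac{4\pi}{s^2}+o(k),\qquad s:=\int_{-\infty}^\infty\frac{dx}{\fr(x)^2},
\label{old}
\ee
where $k$ is the wavenumber. It identifies two features that set these wormholes apart from a Schwarzschild black hole: $\sigma$ has no term linear in $k$, and it stays finite at the threshold of a massive field.

Other studies deal with particular geometries. Refs.~\cite{lima,magalhaes,karmakar} compute absorption or transmission spectra for specific symmetric, asymmetric, and rotating wormholes. Ref.~\cite{freivogel} uses matched asymptotic expansions to treat neutral and charged probes of the Maldacena-Milekhin-Popov wormhole. Ref.~\cite{solodukhin} obtains the leading low-frequency behavior of massless scalar waves for the thin-shell Schwarzschild and Damour-Solodukhin wormholes. These calculations rest on separation of variables. In the mathematical literature, Refs.~\cite{HPW,ito} address whether transmission between the ends of a manifold occurs at all. Refs.~\cite{muller,strohmaier} derive low-energy expansions of the scattering matrix for cylindrical ends and for a single Euclidean end, and Refs.~\cite{fournais,sussman} study the low-energy resolvent for attractive Coulomb-like potentials. We are not aware of a formula for the cross section that applies to a wormhole of general shape and mass.

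In the present article we derive such a formula, Eq.~(\ref{main}) below, together with a bound on its error. We drop spherical symmetry, staticity, and the restrictions on the redshift and masses. We also go beyond the order reached in (\ref{old}), and find the term hidden in $o(k)$ for the wormholes (\ref{ultra}).

Several ingredients are borrowed. Describing a small opening by a conductance goes back to Rayleigh \cite{rayleigh}. Coulomb factors and Coulomb logarithms are familiar from threshold laws in nuclear physics \cite{wigner,bethe}. Following Refs.~\cite{vasy,hintz,sussman}, we remove the outgoing oscillation from the field before expanding about zero frequency, and we use a multiplier of the type introduced in Refs.~\cite{ML,DR}. Our main technical observation is that, after division by the exact outgoing Coulomb wave, a single multiplier gives an estimate that is uniform in both the frequency and the speed of the wave.

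\section{Scalar fields in a stationary wormhole spacetime}

Let $\Sigma$ be a connected three-dimensional manifold consisting of a compact part and two ends $\Sigma_\pm$, each a copy of $\{\mathbf{x}\in\R^3\,|\,r:=|\mathbf{x}|\geq R\}$. We consider the line element
\be
ds^2=-p^2(dt+\beta)^2+h,
\label{metric}
\ee
where $p$ is a positive function, $\beta$ is a one-form, and $h$ is a Riemannian metric on $\Sigma$. We take these to be Lipschitz continuous, which allows for thin shells, and smooth in the ends. The indices $i,j\in\{+,-\}$ label the ends. In $\Sigma_j$ we require
\be
\begin{aligned}
p&=p_j\Big[1-\frac{M_j}{r}+\frac{p_2(\bn)}{r^2}\Big]+O(r^{-2-\nu}),\qquad
\beta=\frac{\beta_2(\bn)}{r^2}+O(r^{-2-\nu}),\\
h&=\Big(1+\frac{2\tilde M_j}{r}\Big)I+\frac{h_2(\bn)}{r^2}+O(r^{-2-\nu}).
\end{aligned}
\label{falloff}
\ee
Here $\bn:=\mathbf{x}/r$, $I$ is the Euclidean metric, $p_j>0$, $0<\nu\leq1/2$, and the remainders gain a factor of $r^{-1}$ upon each differentiation. The coefficients $p_2,\beta_2,h_2$ are smooth and may differ in the two ends. The constants $M_j$ and $\tilde M_j$ are the Komar and ADM masses of the mouths. They coincide for a vacuum end. We take $R$ large and then use it as the unit of length, so that $R=1$.

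A scalar wave of mass $m\geq0$ and frequency $\omega>0$ has the local frequency and wavenumber
\be
\omega_j:=\omega/p_j,\qquad k_j:=\sqrt{\omega_j^2-m^2}
\ee
at the infinity of $\Sigma_j$. We assume that it propagates in both universes, i.e., $k_\pm>0$, and introduce
\be
\begin{aligned}
&\alpha_j:=2(M_j\omega_j^2+\tilde M_jk_j^2),\qquad
S_j:=\frac{\pi\alpha_j/k_j}{1-e^{-\pi\alpha_j/k_j}},\qquad \kappa_j:=k_jS_j,\\
&\lambda_j:=k_j+|\alpha_j|,\qquad \Lambda_j:=\ln(1/\lambda_j),\qquad b_j:=ik_j+\alpha_j\Lambda_j,
\end{aligned}
\label{param}
\ee
with $S_j:=1$ for $\alpha_j=0$. The $S_j$ are Sommerfeld factors. We study the limit $\omega\to0$ for a fixed geometry and arbitrary $m$, subject to one condition: for some fixed $c_0>0$,
\be
k_j\geq c_0\,\omega^2\qquad\mbox{at each end with }M_j\leq0.
\label{condi}
\ee
Unless we say that $\omega$ and $m$ are held fixed, the constants implicit in $O(\cdot)$, $\lesssim$, and $\asymp$ depend only on the geometry and $c_0$. For small $\omega$, (\ref{param}) and (\ref{condi}) imply
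\be
|\alpha_j|\lesssim\omega^2,\qquad -\alpha_j\lesssim k_j,\qquad
\omega^2\lesssim\lambda_j\lesssim\omega,\qquad\kappa_j\asymp\lambda_j,\qquad |b_j|\lesssim\omega.
\label{sizes}
\ee
We omit the label $j$ when we work in a single end.

Choose a smooth auxiliary metric on $\Sigma$ that is Euclidean in the ends. Gradients, divergences, and integrals without an explicit measure refer to this metric, and $\sqrt h$ is the density of the volume element $dV_h$ with respect to it. We extend $r$ to a smooth function with values in $[1/2,1]$ on the compact part. Let $\mu_j:=\tilde M_j-M_j$, and let $\chi$ be a smooth positive function that equals $\sqrt{p_j}\,(1+\mu_j/2r)$ in $\Sigma_j$. For $\Phi=e^{-i\omega t}\phi/\chi$, the Klein-Gordon equation $\Box\Phi=m^2\Phi$ becomes
\be
L\phi=0,\qquad L:=L_0+i\omega\cD+V,\qquad L_0:=\dv K\nabla-V_0,\qquad \cD:=2B\cdot\nabla+\dv B,
\label{L}
\ee
where
\[
K:=\frac{p\sqrt h}{\chi^2}\,h^{-1},\quad B:=K\beta,\quad V_0:=\frac{\dv(K\nabla\chi)}{\chi},\quad
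V:=\frac{p\sqrt h}{\chi^2}\Big(\frac{\omega^2}{p^2}-m^2\Big)-\omega^2K(\beta,\beta).
\]
The operator $L_0$ is symmetric and $\cD$ is antisymmetric. Therefore the transpose $L^T$ is obtained by reversing the sign of $\beta$, and whatever we prove for $L$ has a counterpart for $L^T$. According to (\ref{falloff}), in each end
\be
\begin{aligned}
&K=I+\frac{K_2(\bn)}{r^2}+O(r^{-2-\nu}),\qquad V=W+\frac{V_2(\bn)}{r^2}+O(\omega^2r^{-2-\nu}),\qquad W:=k^2+\frac{\alpha}{r},\\
&V_0=O(r^{-5}),\qquad B=O(r^{-2}),\qquad \dv B=O(r^{-3}),\qquad\av{\dv B}=O(r^{-3-\nu}),
\end{aligned}
\label{coef}
\ee
where $\av{\cdot}$ is the average over $\bn$. The last relation holds because the flux of $\beta_2(\bn)/r^2$ through a sphere does not depend on its radius. The terms of order $r^{-2}$ will enter our result through $w:=\av{V_2}-\frac{k^2}{3}\av{K_2(\bn,\bn)}$. Expanding $K$ and $V$, we find
\be
w_j=\omega_j^2\big[3M_j^2+4M_j\tilde M_j-2\av{p_2}\big]
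+\frac{k_j^2}{3}\Big[\av{2p_2+\tr h_2+h_2(\bn,\bn)}-2M_j\tilde M_j-\tilde M_j^2-\frac{\mu_j^2}{2}\Big].
\label{w}
\ee

Next, we consider the static problem. Let $\sX$ and $\sY$ be the function spaces with norms
\be
\|u\|_\sX^2:=\int\big(r^{-3/2}|u|^2+r^{1/2}|\nabla u|^2\big),\qquad \|f\|_\sY^2:=\int r^{5/2}|f|^2.
\ee
A locally square-integrable function that is $O(r^{-\gamma})$ with $\gamma>11/4$ belongs to $\sY$. Up to positive factors with finite nonzero limits, $L_0$ is the Laplacian of the asymptotically flat metric $p^2h$. We use two standard facts about such operators \cite{CBC,bartnik}.
\begin{itemize}
\item[(i)] $L_0$ is an isomorphism from $\sX_2:=\{u\in\sX\,|\,r^{5/4}\nabla^2u\in L^2\}$ onto $\sY$. Its Green's operator $G:=-L_0^{-1}$ is symmetric.
\item[(ii)] If $f=O(r^{-3-\gamma})$, then in $\Sigma_j$ we have $Gf=q_j/r+O(r^{-1-\gamma})$ for $0<\gamma<1$, and $Gf=q_j/r+\bd_j\cdot\bn/r^2+O(r^{-1-\gamma})$ for $1<\gamma<2$. These expansions may be differentiated once, and their coefficients and remainders are bounded linearly in terms of $f$.
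\end{itemize}
The second fact follows on treating $(L_0-\Delta)Gf$ as a source and expanding the Newtonian potential.

Let $\theta_j$ be a smooth cutoff with values in $[0,1]$ that is supported in the interior of $\Sigma_j$, depends only on $r$, and equals $1$ there for $r\geq2$. Then $U_j:=\theta_j+GL_0\theta_j$ solves $L_0U_j=0$, and
\be
U_j=\delta_{ij}-\frac{a_{ij}}{r}+\frac{\bd_{ij}\cdot\bn}{r^2}+O(r^{-23/8})\quad{\rm in}\quad\Sigma_i.
\label{Uj}
\ee
Green's identity shows that the coefficients in (ii) are $q_j=(4\pi)^{-1}\int fU_j$. We can write $U_+=\chi U/\sqrt{p_+}$ and $U_-=\chi(1-U)/\sqrt{p_-}$, where $U$ is the time-independent solution of $\Box U=0$ that tends to $1$ in $\Sigma_+$ and to $0$ in $\Sigma_-$. We define the conductance $C$ of the wormhole and two related constants by
\be
C:=\frac{1}{4\pi}\int p\,h^{-1}(dU,dU)\,dV_h,\qquad \rho:=\frac{C}{\sqrt{p_+p_-}},\qquad
\tau:=\frac{1}{4\pi C}\int p\,h^{-1}(\beta,dU)\,dV_h.
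\label{C}
\ee
Clearly $C>0$. Integration by parts identifies $4\pi C$ with the flux of $p\,h^{-1}dU$ through the wormhole. Hence $U\approx1-C/p_+r$ in $\Sigma_+$ and $U\approx C/p_-r$ in $\Sigma_-$, which gives
\be
a_{+-}=a_{-+}=-\rho,\qquad a_j:=a_{jj}=\frac{C}{p_j}-\frac{\mu_j}{2}.
\label{a}
\ee

Three comments on the scope of this setup are in order.
\begin{enumerate}
\item Positivity of $p$ excludes horizons and ergoregions. Nothing is assumed about the shape or topology of the compact part, the field equations of gravity, or the energy conditions.
\item Condition (\ref{condi}) is vacuous if both mouths are attractive. Otherwise it only excludes speeds $k_j/\omega_j$ that are much smaller than $\omega R$.
\item The wormholes (\ref{ultra}) with $\epsilon\geq1$, which include all the examples of Ref.~\cite{ALM}, satisfy (\ref{falloff}) with $r=|x|+c_\pm$, $M_\pm=\tilde M_\pm=0$, and $C=1/s$. Their field equation depends on $\omega$ and $m$ only through $k$. We may thus set $m=0$, and (\ref{condi}) imposes no restriction. We treat the case $0<\epsilon<1$ in Appendix~C.
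\end{enumerate}

\section{Coulomb waves and the outgoing boundary condition}

By (\ref{coef}), $L$ approaches the Coulomb operator $\Delta+W$ in each end. Let $H$ be the outgoing solution of $H''+WH=0$ with $H(0)=1$, where a prime denotes $\partial_r$. In terms of the standard Coulomb functions \cite[Ch.~33]{dlmf}, $H=\sqrt S\,[G_0+iF_0](-\alpha/2k,kr)$. It satisfies $\IM(\bar HH')=\kappa$, so it has no zeros for $r>0$. We set
\be
\fb:=\frac{H'}{H},\qquad F:=\frac{H-\bar H}{2i\kappa r}.
\ee
The function $F$ is the regular radial solution of $(\Delta+W)F=0$ with $F(0)=1$. In Appendix~A we show that for $r\geq1$,
\begin{align}
&r\RE\fb\leq\tfrac14,\qquad |\fb|\lesssim\omega,\qquad \fb=b+O(\omega^2\ln2r),\qquad |H|^2\lesssim(1+\lambda r)^{1/2},
\label{c1}\\
&|H^2-1|+|HF-1|\lesssim\omega r,\qquad |H^2-HF-br|\lesssim\omega^2r^2.
\label{c2}
\end{align}
Moreover, there is a radius $r_*\asymp1/\lambda$ such that for $1\leq r\leq r_*$,
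\be
\begin{aligned}
&H=1+O\big((\lambda r)^{1/2}\big),&& F=1+O(|\alpha|r+k^2r^2),\\
&F'=O(|\alpha|+k^2r),&& F''=-\tfrac13k^2+O\big(\omega^2(\lambda r+r^{-1})\big),
\end{aligned}
\label{c3}
\ee
while for $r\geq r_*$,
\be
|HF|+\lambda^{-2}|HF''|\lesssim(\lambda r)^{-1/2},\qquad |HF'|\lesssim r^{-1}.
\label{c4}
\ee

Let $\cH:=\exp(\sum_j\theta_j\ln H_j)$, where $\ln H(r):=\int_0^r\fb$. We call $\phi$ outgoing if $u:=\phi/\cH$ belongs to $\sX$. Since $(ru)'=[(r\phi)'-\fb\,r\phi]/H$, this is an integral form of the Sommerfeld radiation condition. The function $u$ is governed by $P:=\cH^{-1}L\cH$. On a fixed compact set, $P-L_0$ is a first-order operator with coefficients of size $O(\omega)$. For $r\geq2$, the equation $H''=-WH$ together with (\ref{coef}) and (\ref{c1}) gives
\be
P=L_0+\fb\,\cC+i\omega\cD+O(\omega^2r^{-2}),\qquad
\cC:=[L_0,r]=\frac2r\,\partial_r\,r+O(r^{-2})\nabla+O(r^{-3}),
\label{P}
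\ee
where the last term of $P$ is a multiplication operator.

To describe the behavior of $u\in\sX$ at infinity, we write $y:=ru$ and use $|\cdot|_S$ for the $L^2$ norm on the unit sphere. We call a sequence $r_n\to\infty$ admissible if
\be
r^{-1/2}|y|_S^2+r^{3/2}|\nabla y|_S^2\to0\quad{\rm along}\quad r=r_n.
\label{adm}
\ee
The left-hand side is integrable with respect to $dr/r$. Therefore any finite set of elements of $\sX$ has a common admissible sequence. All limits at infinity are taken along such sequences.

In Appendix~B we establish the following fact. {\em For small $\omega$ and every $f\in\sY$, the equation $Pu=f$ has a unique solution in $\sX$. It satisfies}
\be
\|u\|_\sX\lesssim\|f\|_\sY,\qquad \limsup|y|_S\lesssim\lambda_j^{-1/4}\|f\|_\sY\quad\mbox{\em in}\quad\Sigma_j.
\label{key}
\ee

Let $Y$ be a smooth function on the sphere. For fixed $\omega$ and $m$, $L(\theta_+\bar H_+Y/r)=O(r^{-3})$, and $|\cH|$ is bounded above and away from zero. It follows that $L\phi=0$ has a unique solution of the form
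\be
\phi_Y=\theta_+\bar H_+\,\frac{Y(\bn)}{r}+\mbox{outgoing}.
\ee
It describes a wave that comes in from $\Sigma_+$ with flux $\kappa_+|Y|_S^2$. The Klein-Gordon current is $\IM[\bar\phi(K\nabla+i\omega B)\phi]$. By (\ref{adm}), the flux that $\phi_Y$ carries to the infinity of $\Sigma_-$ is $\kappa_-\lim|y|_S^2$, where $y=r\phi_Y/H_-$. We denote the ratio of these fluxes for the spherical harmonic $Y=Y_l^n$ by $\cT_{ln}$. The s-wave transmission amplitude and the absorption cross section, averaged over the direction of incidence, are
\be
T:=\sqrt{\frac{\kappa_-}{\kappa_+}}\,\lim\av{r\phi_1/H_-},\qquad
\sigma:=\frac{\pi}{k_+^2}\sum_{l=0}^\infty\sum_{n=-l}^l\cT_{ln},
\label{defs}
\ee
where $\phi_1$ corresponds to $Y=1$. For a spherically symmetric wormhole, $\sigma$ is the usual plane-wave absorption cross section.

We also need a form of Green's identity. Suppose that $\phi$ is outgoing, $L\phi=-f$ with $f$ of compact support, and $\Xi=\theta_j\bar H_jY/r+\cH\tilde y/r$ with $\tilde y/r\in\sX$. Then
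\be
\int\big(\Xi f+\phi\,L^T\Xi\big)=-2i\kappa_j\lim\oint Y\,y\,d\Omega,
\label{green}
\ee
where $y=r\phi/H_j$ is evaluated in $\Sigma_j$. To see this, we integrate $\phi L^T\Xi-\Xi L\phi$ over $r\leq r_n$. The Euclidean part of the boundary term in $\Sigma_j$ is
\[
\oint\big[-2i\kappa\,Yy-|H|^2Yy'+H^2(y\tilde y'-\tilde yy')\big]d\Omega.
\]
In the other end it has the same form with $Y=0$. By (\ref{adm}), only the first term survives as $n\to\infty$. The contributions of $K-I$ and $B$ carry an additional factor of $r^{-2}$ and vanish as well.

\section{Low-energy scattering by a stationary wormhole}

We first find the wave that a localized source radiates into either universe. We then use this result twice: once, through reciprocity, to obtain the incident wave near the throat, and once to carry it to the far infinity.

\subsection{Radiation from a localized source}

Let $Q$ be the compact region $r\leq3$, and let $f$ be supported in $Q$ with $\|f\|_{L^2}=1$. Let $\phi=\cH u$ be the outgoing solution of $L\phi=-f$, so that $Pu=-f/\cH$. In this subsection, bounds involving powers of $r$ hold pointwise for large $r$ and in the $L^2$ sense on compact sets.

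The static approximation to $u$ is $u_0:=Gf=q_i/r+\bd_i\cdot\bn/r^2+O(r^{-23/8})$. In view of (\ref{c1}) and (\ref{P}),
\be
P(u-u_0)=\frac{2b_i\,\bd_i\cdot\bn}{r^3}+O(\omega r^{-31/8})+O(\omega^2r^{-23/8})\quad{\rm in}\quad\Sigma_i.
\label{res}
\ee
Therefore (\ref{key}) gives
\be
\|u-u_0\|_\sX\lesssim\omega.
\label{first}
\ee
To improve on this, we set $u_1:=-\sum_i\theta_ib_i\,\bd_i\cdot\bn/r$. Since $\Delta(\bn/r)=-2\bn/r^3$ and $(ru_1)'=0$ for $r\geq2$, subtracting $u_1$ removes the first term of (\ref{res}). Thus $P(u-u_0-u_1)=-e_1+O(\omega^2r^{-23/8})$ with $e_1=O(\omega r^{-31/8})$. By (ii), $u_2:=Ge_1$ is the sum of an $O(\omega)$ multiple of $1/r$ and a term $O(\omega r^{-15/8})$. Hence $(P-L_0)u_2=O(\omega^2r^{-23/8})$, and
\[
\|P(u-u_0-u_1-u_2)\|_\sY\lesssim\omega^2.
\]
At infinity, the nonspherical part of $r(u_0+u_1+u_2)$ is $O(\omega)$. The second inequality in (\ref{key}) and the bound $\lambda_j\gtrsim\omega^2$ now give
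\be
\limsup|y-\av y|_S\lesssim\omega+\lambda_j^{-1/4}\omega^2\lesssim\omega.
\label{nonsph}
\ee

Next, we compute $\lim\av y$ in $\Sigma_j$. We apply (\ref{green}) to the trial function
\[
\Xi:=\theta_jF_j+\cH\xi,\qquad\xi:=U_j-\theta_j,
\]
for which $Y=-1/(2i\kappa_j)$. This yields the exact relation
\be
4\pi\lim\av y=\int\Xi f+\int uZ,\qquad Z:=\cH L^T\Xi.
\label{exact}
\ee
Let
\[
\zeta:=\sum_ib_i\theta_i\,r,\qquad Z_1:=L_0(\zeta\xi)-i\omega\cD U_j.
\]
On $Q$ we have $\cH=1+\zeta+O(\omega^2)$ and $\theta_jF_j=\theta_j+O(\omega^2)$, along with their first two derivatives. Therefore $\Xi=U_j+\zeta\xi+O(\omega^2)$ and $Z=Z_1+O(\omega^2)$ there. For $r\geq2$ in $\Sigma_i$, we have $L_0\xi=\delta_{ij}V_0$, and (\ref{P}) gives
\begin{align}
Z&=H^2\big[\fb\,\cC\xi-i\omega\cD\xi+O(\omega^2r^{-3})\big]
+\delta_{ij}\big[(H^2-HF)V_0-i\omega HF\dv B+\Theta\big],
\label{Z}\\
Z_1&=b\,\cC\xi-i\omega\cD\xi+\delta_{ij}\big[b\,rV_0-i\omega\dv B\big],
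\label{Z1}
\end{align}
where
\[
\Theta:=H\big\{\dv[(K-I)\nabla F]+(V-W)F-2i\omega B\cdot\nabla F\big\}.
\]
Eq.~(\ref{Uj}) implies $\cC\xi=O(r^{-3})$, $\av{\cC\xi}=O(r^{-31/8})$, and $\cD\xi=O(r^{-4})$. We also have the identity
\[
\av{\dv[(K-I)\nabla F]}=r^{-2}\big[r^2\av{K(\bn,\bn)-1}F'\big]'.
\]
Combining it with (\ref{coef}), (\ref{c3}), and (\ref{c4}), we obtain
\be
|\Theta|\lesssim\frac{\omega^2}{r^2(1+\lambda r)^{1/2}},\qquad
\av\Theta=\frac{w+O\big(\omega^2[(\lambda r)^{1/2}+r^{-\nu}]\big)}{r^2}\quad{\rm for}\quad r\leq r_*.
\label{Theta}
\ee

We now evaluate $\int uZ$ in three steps. First, (\ref{c1}) -- (\ref{c4}), (\ref{Z}), (\ref{Theta}), and $\lambda\gtrsim\omega^2$ show that $|Z|\lesssim\omega r^{-5/2}$. Hence $\int r^{3/2}|Z|^2\lesssim\omega^2$. By (\ref{first}) and the Schwarz inequality, replacing $u$ with $u_0$ changes the integral by $O(\omega^2)$.

Second, we subtract (\ref{Z1}) from (\ref{Z}) and use (\ref{c1}) and (\ref{c2}) to get
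\[
e_2:=Z-Z_1-\delta_{ij}\Theta=(H^2\fb-b)\,\cC\xi-i\omega\delta_{ij}(HF-1)\dv B+O(\omega^2r^{-5/2}).
\]
The factors $H^2\fb-b$ and $\omega(HF-1)$ are radial and of size $O(\omega^2r)$. Consequently $e_2=O(\omega^2r^{-2})$ and $\av{e_2}=O(\omega^2r^{-2-\nu})$. Because $u_0=q_i/r+O(r^{-2})$, the integral of $u_0e_2$ over $2\leq r\leq r_n$ is $O(\omega^2)$ uniformly in $n$.

Third, (\ref{Theta}) shows that the integral of $u_0\Theta$ over the part $r\geq2$ of $\Sigma_j$ is
\[
4\pi q_jw_j\int_2^{r_*}\frac{dr}{r}+O(\omega^2)=w_j\Lambda_j\int fU_j+O(\omega^2).
\]

It remains to compute $\int u_0Z_1=\int f\,GZ_1$. According to (\ref{Uj}), $\zeta\xi+\sum_ia_{ij}b_iU_i$ decays like $1/r$ in both ends. Therefore $GL_0(\zeta\xi)=-\zeta\xi-\sum_ia_{ij}b_iU_i$. Collecting these results in (\ref{exact}), we arrive at
\be
\lim\av y=\frac1{4\pi}\int f\,\Psi_j+O(\omega^2),\qquad
\Psi_j:=(1+w_j\Lambda_j)U_j-\sum_ia_{ij}b_iU_i-i\omega\,G\cD U_j.
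\label{mean}
\ee

\subsection{Transmission amplitude and absorption cross section}

We interchange the roles of $L$ and $L^T$ in (\ref{green}) and take $\Xi=\phi_Y$. This gives $\int\phi_Yf=-2i\kappa_+\lim\oint Yy\,d\Omega$, where $y$ belongs to the outgoing solution of $L^T\phi=-f$. Since $f\in L^2(Q)$ is arbitrary, (\ref{nonsph}) and (\ref{mean}) imply, in $L^2(Q)$,
\be
\phi_1=-2i\kappa_+\big[\tilde\Psi_++O(\omega^2)\big],\qquad\qquad
\phi_Y=O(\kappa_+\omega|Y|_S)\quad{\rm for}\quad\av Y=0.
\label{near}
\ee
Here $\tilde\Psi_+$ is $\Psi_+$ with $\cD$ replaced by $-\cD$. We have $L\phi_Y=0$ and $L\tilde\Psi_+=O(\omega^2)$ on $Q$. By interior elliptic estimates, (\ref{near}) therefore holds pointwise on the support of $\nabla\theta_-$, together with its first derivatives.

The transmitted wave $\theta_-\phi_Y$ is outgoing, and its source $f=-[L,\theta_-]\phi_Y$ lies in the support of $\nabla\theta_-$. By (\ref{nonsph}) and (\ref{mean}), its flux is $O(\kappa_-\|f\|_{L^2}^2)$. For each point $\mathbf x$, the map $Y\mapsto f(\mathbf x)$ is a linear functional on the functions with $\av Y=0$, and (\ref{near}) shows that its norm is $O(\kappa_+\omega)$. The square of this norm is the sum of $|f(\mathbf x)|^2$ over all $Y_l^n$ with $l\geq1$. Integrating over $\mathbf x$, and applying (\ref{nonsph}) once more for $l=0$, we find
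\be
\sum_{l\geq1}\sum_n\cT_{ln}=O(\kappa_+\kappa_-\omega^2),\qquad \cT_{00}=|T|^2+O(\kappa_+\kappa_-\omega^2).
\label{higher}
\ee
Furthermore, (\ref{defs}), (\ref{mean}), and (\ref{near}) give
\be
T=-2i\sqrt{\kappa_+\kappa_-}\,\Big\{-\frac1{4\pi}\int\Psi_-[L,\theta_-]\tilde\Psi_++O(\omega^2)\Big\}.
\label{T1}
\ee

To evaluate this integral, we note that $[L_0,\theta_-]$ is antisymmetric. Because $\theta_-U_+$ and $(1-\theta_-)U_-$ decay in both ends,
\be
G[L_0,\theta_-]U_+=-\theta_-U_+,\qquad G[L_0,\theta_-]U_-=(1-\theta_-)U_-.
\label{GU}
\ee
The coefficient of $1/r$ in the first of these relations gives $-(4\pi)^{-1}\int U_-[L_0,\theta_-]U_+=\rho$. The terms in the braces of (\ref{T1}) that do not involve $\cD$ therefore add up to
\[
\rho\big[(1+w_+\Lambda_+-a_+b_+)(1+w_-\Lambda_--a_-b_-)-\rho^2b_+b_-\big].
\]
Up to $O(\omega^2)$, those that involve $\cD$ are $-i\omega/4\pi$ times
\begin{align*}
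&\int U_-[L_0,\theta_-]G\cD U_+-\int(G\cD U_-)[L_0,\theta_-]U_++\int U_-[\cD,\theta_-]U_+\\
&\qquad=-\int(1-\theta_-)U_-\cD U_++\int\theta_-U_+\cD U_-+\int U_-[\cD,\theta_-]U_+
=-\int U_-\cD U_+,
\end{align*}
where we have used (\ref{GU}) and the antisymmetry of $\cD$. Finally, (\ref{C}) shows that
\[
\int U_-\cD U_+=\int B\cdot(U_-\nabla U_+-U_+\nabla U_-)=4\pi\rho\tau.
\]

We substitute these expressions in (\ref{T1}). The corrections of order $\omega$ are purely imaginary, so they affect $|T|^2$ only at relative order $\omega^2$. In view of (\ref{defs}) and (\ref{higher}), this proves our main result.

{\em For every wormhole (\ref{metric}) satisfying (\ref{falloff}), as $\omega\to0$,}
\be
T=-2i\rho\sqrt{\kappa_+\kappa_-}\,\Big[1+i(\omega\tau-a_+k_+-a_-k_-)+\sum_{j=\pm}(w_j-a_j\alpha_j)\Lambda_j+O(\omega^2)\Big],
\label{T}
\ee
\be
\boxed{\ \sigma=A\,\frac{k_-}{k_+}\,S_+S_-\Big[1+2\sum_{j=\pm}(w_j-a_j\alpha_j)\Lambda_j+O(\omega^2)\Big],\qquad A:=4\pi\rho^2.\ }
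\label{main}
\ee
{\em The coefficients are given by (\ref{param}), (\ref{w}), (\ref{C}), and (\ref{a}). The errors are uniform over all masses $m\geq0$ for which $k_\pm>0$ and (\ref{condi}) holds.}

To this accuracy, the interior of the wormhole affects $\sigma$ only through the number $C$. The one-form $\beta$ contributes only to the phase of $T$.

\subsection{Application to specific wormholes}

For the wormholes (\ref{ultra}) with $\epsilon\geq1$, we have $\alpha_\pm=\tau=0$ and $a_\pm=\rho=1/s$. The amplitude of Ref.~\cite{ALM} is defined in terms of $x$ rather than $r$, so it equals $e^{ik(c_++c_-)}T$. By (\ref{T}), this is
\[
-2is^{-1}k+2s^{-1}(c_++c_--2s^{-1})k^2+O(k^3\ln k),
\]
in agreement with that reference. For $\epsilon=1$, (\ref{w}) gives $w_\pm=\frac43f_\pm(0)k^2$, and for $\epsilon>1$ it gives $w_\pm=0$. Together with Appendix~C, this sharpens (\ref{old}) for every $\epsilon>0$. With $f_0:=f_+(0)+f_-(0)$,
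\be
\frac{\pi|T|^2}{k^2}=\frac{4\pi}{s^2}\times\left\{\begin{array}{ll}
1+\dfrac{2^{2+\epsilon}\,\Gamma(1-\epsilon)\sin(\pi\epsilon/2)}{2+\epsilon}\,f_0\,k^{1+\epsilon}+o(k^{1+\epsilon})&{\rm for}~\epsilon<1,\\[10pt]
1+\frac83f_0\,k^2\ln(1/k)+O(k^2)&{\rm for}~\epsilon=1,\\[4pt]
1+O(k^2)&{\rm for}~\epsilon>1.
\end{array}\right.
\label{sharp}
\ee
The Ellis wormhole \cite{ellis} has $\fr=\sqrt{x^2+r_0^2}$, so that $\epsilon=1$, $f_0=r_0^2$, and
\[
\sigma=\frac{4r_0^2}{\pi}\Big[1+\frac83(kr_0)^2\ln\frac1{kr_0}+O(k^2)\Big].
\]

Next, let $h=p^{-2}[dx^2+(x^2+r_0^2)d\Omega^2]$, with any $p$ and $\beta$ compatible with (\ref{falloff}). These wormholes generally rotate and have no spatial symmetry. Since $C$ depends only on $p^2h$, they all have $C=r_0/\pi$. The choice $\beta=0$ and $p=\exp[\gamma\arctan(x/r_0)]$ gives the massive Ellis-Bronnikov wormhole \cite{ellis,bronnikov}. It has $p_\pm=e^{\pm\pi\gamma/2}$ and $M_\pm=\tilde M_\pm=\pm\gamma r_0/p_\pm$. For a massless field, (\ref{main}) becomes
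\be
\sigma=\frac{4r_0^2}{\pi}\,e^{\pi\gamma}\Big[1-2\pi(e^{2\pi\gamma}-1)M_+k_++O(k_+^2\ln k_+)\Big].
\label{EB}
\ee

If $p$ and $h$ agree with their Schwarzschild values through order $r^{-2}$ in $\Sigma_j$, then $\tilde M_j=M_j$, $p_2=M_j^2/2$, and $h_2=\frac32M_j^2I$. In this case,
\be
w_j-a_j\alpha_j=M_j^2\Big(6\omega_j^2+\frac43k_j^2\Big)-\frac{2CM_j}{p_j}\,(\omega_j^2+k_j^2),
\ee
whatever the angular momentum of the mouth.

For a static spherical wormhole, $ds^2=-p^2dt^2+dx^2+\fr^2d\Omega^2$, the conductance is given by
\be
C^{-1}=\int_{-\infty}^\infty\frac{dx}{p\,\fr^2}.
\label{Csph}
\ee
For the long throat of radius $r_e$ and crossing time $\pi\ell$ studied in Ref.~\cite{freivogel}, this gives $C^{-1}\approx\pi\ell/r_e^2$. The resulting $A=4r_e^4/\pi\ell^2$ agrees with the zero-frequency limit in Eq.~(3.19) of that reference.

\section{Discussion and conclusions}

Eq.~(\ref{main}) determines what an observer $O^+$ in the universe of the source can learn from the absorption of long waves. Let $v:=k_+/\omega_+$ be the speed of the incident wave. In our notation, the low-energy formula of Ref.~\cite{unruh} for a Schwarzschild black hole with mass $M_+$ and horizon area $A_H$ is
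\be
\sigma_{\rm BH}=A_H\,S_+/v.
\label{BH}
\ee
The leading term of (\ref{main}) has the same form, with $A_H$ replaced by $Ak_-S_-/\omega_+$.

For a massless field, (\ref{main}) reduces to
\be
\sigma=\frac{4\pi C^2}{p_-^2}\Big[1+\pi\sum_{j=\pm}(M_j+\tilde M_j)k_j+O(\omega^2\ln\omega)\Big].
\label{massless}
\ee
The linear term is absent from (\ref{old}) because the mouths of the wormholes (\ref{ultra}) are massless. In general it is present and depends on the mass of the far mouth. As (\ref{EB}) shows, it can be negative.

It can also take exactly the black-hole value. Take the part $\fr\geq4M$ of the Schwarzschild spacetime and attach to it a cylinder of radius $4M$ and length $4(1-\sqrt2\ln2)M$, which is positive. Attach the flat region $\fr\geq4M$ to the other end of the cylinder, and set $p=1/\sqrt2$ on these two pieces. Eq.~(\ref{Csph}) gives $C/p_-=2M$. Hence $\sigma=16\pi M^2[1+2\pi Mk_++O(k_+^2\ln k_+)]$, which has the same value and slope at $k_+=0$ as (\ref{BH}).

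For a massive field and $M_+>0$, we have $\kappa_+\to2\pi M_+m^2$ as $k_+\to0$. If $p_-<p_+$, or if $p_-=p_+$ and $M_->0$, then $\kappa_-$ also has a positive limit. Because the error in (\ref{main}) is uniform, we conclude that $\sigma\asymp\kappa_+\kappa_-/k_+^2$ diverges quadratically for every sufficiently small fixed $m$. For $p_-=p_+$, for example, $\sigma\approx4\pi^2AM_+M_-m^4/k_+^2$. The black hole has the same threshold behavior. Thus neither of the two criteria of Ref.~\cite{ALM} extends to wormholes with massive mouths.

The dependence on the speed provides a criterion that holds for all the wormholes we have considered. At any fixed $v$ for which $k_->0$, (\ref{main}) and (\ref{BH}) give
\be
\lim_{\omega\to0}(v\sigma)^2=A^2\Big(v^2+\frac{p_+^2}{p_-^2}-1\Big),\qquad\qquad
\lim_{\omega\to0}(v\sigma_{\rm BH})^2=A_H^2.
\ee
The graph of $(v\sigma)^2$ against $v^2$ is a horizontal line for the black hole and a line of positive slope for the wormhole. Its slope gives $A$, and its intercept then gives the relative rate $p_-/p_+$ of the clocks in the two universes. Once these are known, the linear term in (\ref{massless}) gives $M_-+\tilde M_-$. In principle, therefore, $O^+$ can weigh the mouth that lies in the other universe.

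Our error bounds refer to a fixed geometry. For a long throat, they become useful only below its resonant frequencies, so they do not describe the resonances found in Refs.~\cite{lima,freivogel}. Our derivation also leaves out ergoregions, where $L_0$ is not elliptic, and the very slow waves excluded by (\ref{condi}).

\section*{Appendix A: Estimates for the Coulomb waves}

We begin with the bound $r\RE\fb\leq1/4$, which holds for all $r>0$. Let $z:=2\sqrt r$ and $\psi(z):=r^{-1/4}H(r)$. Then
\[
\psi_{zz}+q\,\psi=0,\qquad q(z):=\frac{k^2z^2}{4}+\alpha-\frac{3}{4z^2}.
\]
Fix $z>0$ and set $g(t):=\psi(z+it)$ for $t\geq0$. The asymptotic form $H\sim{\rm const}\times r^{i\alpha/2k}e^{ikr}$ is valid for $0\leq\arg r\leq\pi$ \cite{dlmf}. Hence $g$ and $g_t$ decay exponentially. We multiply $g_{tt}=qg$ by $\bar g$, integrate, and take the imaginary part to get
\[
-\RE(\bar\psi\psi_z)=\int_0^\infty\Big(\frac{k^2}{2}+\frac{3}{2|z+it|^4}\Big)zt\,|g|^2dt\geq0.
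\]
Thus $r^{-1/4}|H|$ is nonincreasing, which is the desired bound.

Next, let $r_*:=c_1/\lambda$ with $c_1$ a large fixed constant. For $r\geq r_*$, (\ref{sizes}) implies $W\asymp k^2+|\alpha|/r$, and hence $\lambda/r\lesssim W\lesssim\lambda^2$. It follows that
\[
\cV(r):=\int_r^\infty W^{-1/4}\big|(W^{-1/4})''\big|\,dt\lesssim\int_r^\infty\frac{|\alpha|\,dt}{t^3W^{3/2}}\lesssim\frac{|\alpha|}{\lambda}\,(\lambda r)^{-1/2}.
\]
The Liouville-Green theorem \cite[Ch.~6, Thm.~2.2]{olver} provides a solution $W^{-1/4}e^{i\int\sqrt W}(1+\varepsilon)$ such that $|\varepsilon|$ and $W^{-1/2}|\varepsilon'|$ are at most $e^{\cV}-1$. This solution is outgoing, so it is a multiple of $H$. The relation $\IM(\bar HH')=\kappa$ fixes the modulus of the multiple. For $r\geq r_*$ we obtain
\be
|H|^2\asymp\frac{\kappa}{\sqrt W},\qquad
\fb=i\sqrt W-\frac{W'}{4W}+O(\sqrt W\,\cV)=ik+O(|\alpha|),\qquad|\fb|\lesssim\sqrt W.
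\label{LG}
\ee
Since $rF=\IM H/\kappa$, these give $|H\,rF|\lesssim W^{-1/2}$ and $|H(rF)'|\lesssim1$. Together with $F''=-WF-2F'/r$, they imply (\ref{c4}).

For $r\leq r_*$ we use $\int_0^{r_*}t|W|\,dt\lesssim1$ and the Volterra equations
\[
F(r)=1-\int_0^rt\Big(1-\frac tr\Big)WF\,dt,\qquad
H(r)=H(r_*)-(r_*-r)H'(r_*)-\int_r^{r_*}(t-r)WH\,dt.
\]
The first gives $F=1+O(|\alpha|r+k^2r^2)$. Inserting this in $F'=-r^{-2}\int_0^rt^2WF\,dt$ and in $F''=-WF-2F'/r$, we obtain the statements about $F$ in (\ref{c3}).

By (\ref{LG}), $|H(r_*)|\asymp1$ and $|H'(r_*)|\lesssim\lambda$. The second equation then gives $|H|\lesssim1$ and $|H'|\lesssim\lambda[1+\ln(r_*/r)]$. Integrating from $H(0)=1$, we find $H=1+O((\lambda r)^{1/2})$. This relation and the monotonicity of $r^{-1/4}|H|$ show that $|H|\asymp1$ for $r\leq r_*$, and that $|H|^2\lesssim(1+\lambda r)^{1/2}$ for all $r$.

We now integrate the identity $[e^{ikr}(H'-ikH)]'=-\alpha\,e^{ikr}H/r$ from $r$ to $r_*$ and divide by $e^{ikr}H$. Combined with (\ref{LG}), this yields
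\[
\fb=ik+\alpha\max\{\ln(r_*/r),0\}+O(|\alpha|)\qquad\mbox{for all }r>0,
\]
and completes the proof of (\ref{c1}). For $1\leq r\leq1/\omega$, it also gives $\ln H=br+O(\omega^2r\ln2r)$. Thus $H=1+br+O(\omega^2r^2)$, while $F=1+O(\omega^2r^2)$, and (\ref{c2}) follows in this range. For $r\geq1/\omega$, it follows from $|H|^2\lesssim(\omega r)^{1/2}$ and $|HF|\lesssim1$.

\section*{Appendix B: Derivation of the uniform estimates (\ref{key})}

Let $u\in\sX$ and $Pu\in\sY$, and set $\cN:=\|u\|_\sX+\|Pu\|_\sY$. By elliptic regularity, $\nabla^2u$ is locally square-integrable. According to (\ref{P}), for $r\geq2$ the function $y=ru$ satisfies
\be
y''+2\fb\,y'+r^{-2}\Delta_Sy=g:=r(Pu-Eu),
\label{y}
\ee
where $\Delta_S$ is the Laplacian of the unit sphere and
\[
|Eu|\lesssim r^{-2}\big(|\nabla^2u|+|\nabla u|\big)+(r^{-3}+\omega^2r^{-2})|u|.
\]
We have $K^{ab}\partial_a\partial_bu=Pu+O(|\nabla u|+|u|/r)$. Applying the interior $H^2$ estimate on unit balls to $u$ minus its mean, and summing, we find $\|r^{1/4}\nabla^2u\|_{L^2}\lesssim\cN$. Therefore, for $\varrho\geq3$,
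\be
\|Eu\|_{\sY,\;r\geq\varrho}\lesssim(\varrho^{-1}+\omega^2)\,\cN.
\label{E}
\ee

Multiplying (\ref{y}) by $2r^{3/2}\bar y'$, integrating over the sphere, and taking the real part, we get
\begin{align*}
\frac{d}{dr}\Big(r^{3/2}|y'|_S^2-r^{-1/2}|\nabla_Sy|_S^2\Big)
={}&\Big(\frac32-4r\RE\fb\Big)r^{1/2}|y'|_S^2+\frac12r^{-3/2}|\nabla_Sy|_S^2\\
&+2r^{3/2}\RE\oint\bar y'g\,d\Omega.
\end{align*}
By (\ref{c1}), the first coefficient on the right is at least $1/2$. Suppose for the moment that $y$ vanishes for $r\leq\varrho$. We integrate up to $r_n$ and let $n\to\infty$. The boundary term is at most $r_n^{3/2}|y'|_S^2$, which tends to zero by (\ref{adm}). The Schwarz and Hardy inequalities then give
\[
\int r^{1/2}|\nabla y|_S^2\,dr\leq16\int r^{5/2}|g|_S^2\,dr,\qquad
\int r^{-3/2}|y|_S^2\,dr\leq16\int r^{1/2}|y'|_S^2\,dr.
\]
In other words, $\|y/r\|_\sX\lesssim\|g/r\|_\sY$.

For general $u$ we apply this to $\theta_j(r/\varrho)\,y$ in each end. The terms produced by the cutoff, and the $\sX$ norm over $r\leq2\varrho$, are controlled by interior estimates. For a sufficiently large fixed $\varrho$ and small $\omega$, we can absorb (\ref{E}). The result is
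\be
\|u\|_\sX\lesssim\|Pu\|_\sY+\|u\|_{L^2(r\leq3\varrho)}.
\label{apriori}
\ee

The last term can be dropped for small $\omega$. Otherwise there would be a sequence of allowed pairs $(\omega,m)$ with $\omega\to0$, and corresponding functions with $\|u\|_\sX=1$ and $\|Pu\|_\sY\to0$. A subsequence would converge weakly in $\sX$ and strongly in $L^2(r\leq3\varrho)$. By (\ref{apriori}), its limit would be nonzero. The coefficients of $P-L_0$ tend to zero on compact sets, so the limit would solve $L_0u=0$. Interior estimates on dyadic shells would place it in $\sX_2$, in contradiction with (i). This proves the first inequality in (\ref{key}) and uniqueness.

For existence, consider $P_n:=L_0+[1-\sum_j\theta_j(r/n)](P-L_0)$. The cutoff multiplies $\fb$ by a radial function with values in $[0,1]$, which preserves the bound $r\RE\fb\leq1/4$. The preceding argument therefore applies to $P_n$ uniformly in $n$. As a map from $\sX_2$ to $\sY$, $P_n$ is an injective compact perturbation of the isomorphism $L_0$. Hence it is invertible. The functions $P_n^{-1}f$ are bounded in $\sX$, and any of their weak limit points solves $Pu=f$.

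To prove the second inequality in (\ref{key}), we introduce
\[
J(r):=\IM\oint\overline{Hy}\,(Hy)'\,d\Omega=\kappa|y|_S^2+|H|^2\IM\oint\bar yy'\,d\Omega.
\]
Eq.~(\ref{y}) gives $J'=|H|^2\IM\oint\bar yg\,d\Omega$. By the definition of the $\sX$ norm, there is a radius in $[1/\lambda,2/\lambda]$ at which $|y|_S^2+r^2|y'|_S^2\lesssim\lambda^{-1/2}\cN^2$. At this radius $|J|\lesssim\lambda^{1/2}\cN^2$. Moreover, (\ref{c1}) and (\ref{E}) imply
\[
\int_{1/\lambda}^\infty|J'|\,dr\lesssim\lambda^{1/2}\int_{1/\lambda}^\infty\big(r^{-3/4}|y|_S\big)\big(r^{5/4}|g|_S\big)dr\lesssim\lambda^{1/2}\cN^2.
\]
For fixed $\omega$ and $m$, $J-\kappa|y|_S^2\to0$ along admissible sequences. Since $\kappa\asymp\lambda$ and $\cN\lesssim\|Pu\|_\sY$, the inequality follows.

\section*{Appendix C: Ultrastatic wormholes with $0<\epsilon<1$}

For the metric (\ref{ultra}), s-waves obey $\partial_x(\fr^2\partial_x\Phi)+k^2\fr^2\Phi=0$. On each of the half-lines $\pm x\geq0$, let $1/z$ be the integral of $\fr^{-2}$ over the part of that half-line beyond $x$. The values $z_\pm$ of $z$ at $x=0$ satisfy $z_+^{-1}+z_-^{-1}=s$. The function $\psi:=z\Phi$ solves
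\[
\psi_{zz}+k^2[1+\eta(z)]\psi=0,\qquad
\eta:=\frac{\fr^4}{z^4}-1=\frac{g_\pm+o(1)}{z^{1+\epsilon}},\qquad g_\pm:=\frac{4\epsilon f_\pm(0)}{2+\epsilon}.
\]
Its outgoing solutions are $\psi_\pm=e^{ikz}N_\pm(z)$, where
\[
N_\pm(z)=1-\frac{k}{2i}\int_z^\infty\big[e^{2ik(t-z)}-1\big]\eta(t)N_\pm(t)\,dt.
\]
Because $\eta$ is integrable, $N_\pm=1+O(k)$ and $\partial_zN_\pm=O(k^2)$ uniformly in $z$. Replacing $N_\pm$ with $1$ in the integral thus causes an error $O(k^2)$. We rescale $t-z$ by $k$ and use dominated convergence to obtain
\[
|N_\pm(z_\pm)|^2=1-g_\pm k^{1+\epsilon}\int_0^\infty\frac{\sin2t}{t^{1+\epsilon}}\,dt+o(k^{1+\epsilon}).
\]
The integral equals $2^\epsilon\epsilon^{-1}\Gamma(1-\epsilon)\sin(\pi\epsilon/2)$.

The transmission amplitude satisfies $|T|=2k/|\mathcal W|$, where $\mathcal W:=\fr^2(\Phi_-\partial_x\Phi_+-\Phi_+\partial_x\Phi_-)$ and $\Phi_\pm:=\psi_\pm/z$. Evaluating this Wronskian at $x=0$, we find
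\[
\mathcal W=\frac{\psi_+\psi_-}{z_+z_-}\big[-(z_++z_-)+ik(z_+^2+z_-^2)+O(k^2)\big].
\]
Therefore $|\mathcal W|=s\,|N_+(z_+)N_-(z_-)|\,[1+O(k^2)]$, which gives the first line of (\ref{sharp}).

\begin{thebibliography}{99}

\bibitem{das} S.~R.~Das, G.~Gibbons, and S.~D.~Mathur, Phys.\ Rev.\ Lett.\ {\bf 78}, 417 (1997).

\bibitem{higuchi} A.~Higuchi, Class.\ Quantum Grav.\ {\bf 18}, L139 (2001), arXiv:hep-th/0108144.

\bibitem{unruh} W.~G.~Unruh, Phys.\ Rev.\ D {\bf 14}, 3251 (1976).

\bibitem{morris} M.~S.~Morris and K.~S.~Thorne, Am.\ J.\ Phys.\ {\bf 56}, 395 (1988).

\bibitem{ALM} B.~Azad, F.~Loran, and A.~Mostafazadeh, ``Transmission of low-energy scalar waves through a traversable wormhole,'' Eur.\ Phys.\ J.\ C {\bf 80}, 1097 (2020), arXiv:2010.15023.

\bibitem{LM} F.~Loran and A.~Mostafazadeh, J.\ Math.\ Phys.\ {\bf 62}, 042103 (2021).

\bibitem{lima} H.~C.~D.~Lima Junior, C.~L.~Benone, and L.~C.~B.~Crispino, ``Scalar absorption: Black holes versus wormholes,'' arXiv:2006.03967.

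\bibitem{magalhaes} R.~B.~Magalh\~aes et al., ``Asymmetric wormholes in Palatini $f(\mathcal R)$ gravity: Energy conditions, absorption and quasibound states,'' arXiv:2303.03924.

\bibitem{karmakar} R.~Karmakar, B.-H.~Lee, and W.~Lee, ``Resonant transmission of scalar waves through rotating traversable wormhole,'' arXiv:2605.09426.

\bibitem{freivogel} B.~Freivogel, A.~Fumagalli, and M.~Toma\v{s}evi\'c, ``How traversable is a traversable wormhole?'' arXiv:2606.12528.

\bibitem{solodukhin} S.~N.~Solodukhin and V.~Tagiev, ``Tidal Love numbers of wormholes as black-hole mimickers,'' arXiv:2609.13129.

\bibitem{HPW} R.~Hempel, O.~Post, and R.~Weder, ``On open scattering channels for manifolds with ends,'' arXiv:1202.0333.

\bibitem{ito} K.~Ito and E.~Skibsted, ``Stationary scattering theory on manifolds, II,'' arXiv:1602.07487.

\bibitem{muller} W.~M\"uller and A.~Strohmaier, ``Scattering at low energies on manifolds with cylindrical ends and stable systoles,'' arXiv:0907.3517.

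\bibitem{strohmaier} A.~Strohmaier and A.~Waters, Commun.\ Partial Differ.\ Equ.\ {\bf 45}, 1451 (2020), arXiv:1907.01444.

\bibitem{fournais} S.~Fournais and E.~Skibsted, Math.\ Z.\ {\bf 248}, 593 (2004).

\bibitem{sussman} E.~Sussman, ``Hydrogen-like Schr\"odinger operators at low energies,'' arXiv:2204.08355.

\bibitem{rayleigh} Lord Rayleigh, {\em The Theory of Sound}, Vol.~II, 2nd ed.\ (Macmillan, London, 1896).

\bibitem{wigner} E.~P.~Wigner, Phys.\ Rev.\ {\bf 73}, 1002 (1948).

\bibitem{bethe} H.~A.~Bethe, Phys.\ Rev.\ {\bf 76}, 38 (1949).

\bibitem{vasy} A.~Vasy, ``Resolvent near zero energy on Riemannian scattering (asymptotically conic) spaces, a Lagrangian approach,'' Commun.\ Partial Differ.\ Equ.\ {\bf 46}, 823 (2021).

\bibitem{hintz} P.~Hintz, Commun.\ Math.\ Phys.\ {\bf 389}, 491 (2022).

\bibitem{ML} C.~S.~Morawetz and D.~Ludwig, Commun.\ Pure Appl.\ Math.\ {\bf 21}, 187 (1968).

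\bibitem{DR} M.~Dafermos and I.~Rodnianski, ``A new physical-space approach to decay for the wave equation with applications to black hole spacetimes,'' arXiv:0910.4957.

\bibitem{CBC} Y.~Choquet-Bruhat and D.~Christodoulou, Acta Math.\ {\bf 146}, 129 (1981).

\bibitem{bartnik} R.~Bartnik, Commun.\ Pure Appl.\ Math.\ {\bf 39}, 661 (1986).

\bibitem{dlmf} F.~W.~J.~Olver et al.\ (eds.), {\em NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Chapters 13 and 33.

\bibitem{ellis} H.~G.~Ellis, J.\ Math.\ Phys.\ {\bf 14}, 104 (1973).

\bibitem{bronnikov} K.~A.~Bronnikov, Acta Phys.\ Polon.\ B {\bf 4}, 251 (1973).

\bibitem{olver} F.~W.~J.~Olver, {\em Asymptotics and Special Functions} (Academic Press, New York, 1974).

\end{thebibliography}

\end{document}
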